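# Almost every word is a uniform small cancellation word

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharlampovich and Sklinos proved that for a torsion-free hyperbolic group there are three words, of length of order $N^3$, one of which is $N$-small cancellation at any given noncommuting pair. We show that one word suffices, that almost every long word has this property, and that the least possible length is of order $N\log N$. We allow torsion, any number of variables, and tuples of words. The result also covers mapping class groups, acylindrical actions on trees, and torsion-free discrete groups in pinched negative curvature.

## 1. Introduction

Let $F$ be the free group on $x_1,\dots,x_k$, where $k\ge2$, and let $S_n$ be the set of reduced words of length $n$. Let $G$ act by isometries on a geodesic $\delta$-hyperbolic space $X$, with $\delta>0$. Write $\tau$ for stable translation length. A homomorphism $\varphi:F\to G$ is *non-elementary* if its image contains two loxodromic elements with disjoint pairs of endpoints.

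Fix an absolute constant $\kappa$ such that any two distinct boundary points are joined by a $(1,\kappa\delta)$-quasi-geodesic. The *axis* $A(v)$ of a loxodromic $v$ is the union of all such quasi-geodesics from $v^-$ to $v^+$. Put
$$\Delta(v,v')=\operatorname{diam}\big(A(v)^{+100\delta}\cap A(v')^{+100\delta}\big).$$
Our axis contains the one used in [KS], so our upper bounds on $\Delta$ also hold for their definition.

We call $v$ *$N$-small cancellation modulo* a finite subgroup $K$ if
$$\tau(v)>N\qquad\text{and}\qquad \Delta(v,fvf^{-1})<\tau(v)/N\quad\text{for all } f\in G\setminus K\langle v\rangle .$$
The case $K=1$ is the condition of [KS]. We write $K(\varphi)$ for the largest finite subgroup of $G$ normalized by $\varphi(F)$. It exists in all cases considered here (Lemma 4.1). It preserves the axis of every loxodromic element of $\varphi(F)$, so it must be allowed as an exception.

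### Previous results

* Kharlampovich and Sklinos [KS, Theorem 1.1] treat a non-elementary torsion-free hyperbolic group $\Gamma$. For each $N$ they find a finite set $W_N\subset F(x,y)$ such that, for every noncommuting pair $a,b\in\Gamma$, some $w(a,b)$ with $w\in W_N$ is $N$-small cancellation. Their set consists of three words of length of order $N^3$. This builds on a construction for actions on trees by Casals-Ruiz, Garreta and de la Nuez González [CGN], in which one of two tuples of words works.
* Kapovich [Ka] proved that a random tuple of cyclically reduced words satisfies a small cancellation condition uniformly over its orbit under $\operatorname{Aut}(F)$.
* For *one fixed* homomorphism, small cancellation properties of random elements are known in great generality, by work of Maher–Sisto [MS] and Maher–Tiozzo [MT].

We show that a random word works for all non-elementary homomorphisms at once. The homomorphism need not be injective, and it may be chosen after the word.

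### New results

**Theorem A.** *Let $\Gamma$ be a non-elementary hyperbolic group, possibly with torsion, acting on a Cayley graph for a finite generating set.*

1. *There is $C=C(\Gamma,k)$ such that, for all $N\ge1$ and $n\ge CN\log(2N)$, all but a fraction at most $2^{-n/(CN)}$ of the words $w\in S_n$ have the following property: for every non-elementary $\varphi:F\to\Gamma$, the element $\varphi(w)$ is $N$-small cancellation modulo $K(\varphi)$.*
2. *If $\Gamma$ is torsion-free, there is therefore a single word $w_N\in F(x,y)$, of length $O(N\log 2N)$, such that $w_N(a,b)$ is $N$-small cancellation for every noncommuting pair $a,b$.*
3. *This length is optimal. For each pair $a,b\in\Gamma$ there is $c>0$ such that $|w|\ge cN\log(2N)$ whenever $w(a,b)$ is $N$-small cancellation in the sense of [KS].*

Part 1 follows from a theorem that is also uniform in the group and the space. For $Y\subset X$ let $\pi_Y(x)=\{y\in Y: d(x,y)\le d(x,Y)+\delta\}$.

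**Definition.** Let $M$ be a positive integer. A homomorphism $\varphi:F\to G$ is *$M$-controlled at scale* $L\ge\delta$ if there are a loxodromic element $h=\varphi(u_0)$ with $|u_0|\le M$ and a point $o\in A(h)$ such that:

* **(C1)** $d(o,\varphi(x_i)o)\le L$ for all $i$, and $\tau(h)\ge L/M$;
* **(C2)** $\operatorname{diam}\pi_{A(h)}(gA(h))\le ML$ whenever $g\in G$ and $gA(h)\ne A(h)$;
* **(C3)** at most $M$ elements of $G$ have bounded orbits and fix both $h^-$ and $h^+$;
* **(C4)** $\varphi(F)$ does not preserve $A(h)$.

**Theorem B.** *For all $k,M$ there is $C=C(k,M)$ with the following property. Let $n,q,\ell$ be positive integers with $C\le\ell\le n/C$. There is a set $\mathcal U\subset S_n^q$, depending only on $k,M,n,q,\ell$, of density at least*
$$1-Cq^2n^2\,2^{-\ell},$$
*such that the following holds. Let $(w_1,\dots,w_q)\in\mathcal U$, let $G$ be any group acting on any geodesic hyperbolic space, and let $\varphi:F\to G$ be $M$-controlled at scale $L$. Then the elements $v_i=\varphi(w_i)$ satisfy*
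$$\tau(v_i)\ge nL/C,$$
*and, for all $i,j$ and $f\in G$,*
$$\Delta(v_i,fv_jf^{-1})\le C\ell L\qquad\text{unless } i=j \text{ and } f\in K(\varphi)\langle v_i\rangle .$$

Recall that an action is *acylindrical* if for every $\epsilon$ there are $R,B$ such that, for any two points at distance at least $R$, at most $B$ elements move both by at most $\epsilon$. In the following examples we take $\delta\geq 1$.

**Proposition C.** *In each of the following cases there is one $M$ for which all the non-elementary homomorphisms $\varphi:F\to G$ described are $M$-controlled.*

* *(a) The action is acylindrical, and $\varphi(u)$ is loxodromic for some $u$ with $|u|\le D$. Here $M$ depends only on $D$, $\delta$ and the acylindricity constants.*
* *(b) $G$ is a fixed hyperbolic group acting on a Cayley graph.*
* *(c) $G$ is any group acting on a simplicial tree so that pointwise stabilizers of segments of length $R$ have order at most $B$. Here $M=M(R,B)$.*
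* *(d) $G$ is the mapping class group of a fixed orientable surface of genus $g$ with $p$ punctures, $3g+p\ge5$, acting on the curve graph.*
* *(e) $G$ is any torsion-free discrete group of isometries of a Hadamard manifold $X$ with curvature in $[-b^2,-1]$. Here $M=M(\dim X,b)$.*

The hypothesis in (a) is necessary: if a finite set $W_N$ as in [KS] exists, we may take for $D$ the largest length in $W_N$. So for an acylindrical action, either no finite set works for all non-elementary $\varphi$, for any $N$, or almost every long word works, for every $N$.

**Corollary D.**

1. *Fix $M$. With probability tending to $1$ exponentially fast, a random $w\in S_n$ has the following property. For every $M$-controlled $\varphi$, the element $v=\varphi(w)$ is loxodromic, is not a proper power in $G$, and $\operatorname{Stab}_G\{v^\pm\}=K(\varphi)\rtimes\langle v\rangle$.*
2. *With probability tending to $1$ exponentially fast, the group $\langle x_1,\dots,x_k\mid w\rangle$ surjects onto no nontrivial free product other than $\mathbb Z/2*\mathbb Z/2$, and onto no non-elementary torsion-free Kleinian group.*
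3. *Fix $q$. With probability tending to $1$, a random $q$-tuple in $S_n^q$ has the following property. Its image under every homomorphism to a free group with nonabelian image satisfies $C'(C\log n/n)$ after cyclic reduction, where $C=C(k)$.*
4. *Almost every infinite reduced word has the following property. For every hyperbolic group $\Gamma$ there is $C$ such that, for all $N$, all its prefixes of length at least $CN\log(2N)$ have the property in Theorem A(1).*

Part 3 extends the small cancellation stability of [Ka] from automorphisms to all homomorphisms with nonabelian image. Part 4 says that one sequence of words serves all hyperbolic groups. Our words come from a counting argument, and we give no closed formula for them.

### Method

There are infinitely many homomorphisms, so a union bound over them is not available. We cut $w$ into blocks of bounded length. For each $\varphi$ we record only which blocks have a distinctive shape and which pairs of blocks can overlap. This record takes boundedly many values, and it is always sparse (Section 4). A long cancellation or overlap would force a planar pattern of many overlaps between blocks (Section 3). Such patterns are exponentially unlikely (Section 5).

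Several ideas are borrowed. Products of long powers with varying exponents are used in [CGN] and [KS]. Resampling special subwords of a random word is inspired by Gouëzel's pivoting method [Go]. Matching estimates go back to Calegari–Maher [CM]. Counting planar diagrams is standard for random groups, following Gromov and Ol'shanskii. The exact projection axioms of Bestvina–Bromberg–Fujiwara–Sisto [BBFS] turn the geometry into combinatorics.

## 2. Axes and projections

We use the following standard facts of hyperbolic geometry (see [CDP]). Constants implied by $O(\delta)$ are absolute.

**(H1)** An axis is $O(\delta)$-quasiconvex, and it is isometric to $\mathbb R$ up to additive error $O(\delta)$. Up to error $O(\delta)$, an isometry $g$ preserving it acts as a translation by $\pm\tau(g)$ if it fixes the two ends, and as a reflection if it exchanges them.

**(H2)** For an axis $Y$, the projection $\pi_Y$ is $1$-Lipschitz up to additive error $O(\delta)$. If $y\in\pi_Y(x)$ and $y'\in\pi_Y(x')$ are farther apart than a certain absolute multiple of $\delta$, then every geodesic $[x,x']$ passes within $O(\delta)$ of $y$ and then of $y'$.

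**(H3)** For every $\lambda$ there are $\lambda',\lambda''$ with the following property. In a $1$-hyperbolic geodesic space, a path that is a $(\lambda,\lambda)$-quasi-geodesic on each interval of length $\lambda'$ is a $(\lambda'',\lambda'')$-quasi-geodesic. In such a space, quasi-geodesics with the same endpoints, finite or at infinity, lie at Hausdorff distance bounded in terms of their constants.

In Sections 2–4, $\varphi$ is $M$-controlled and $H=\varphi(F)$. We rescale so that $L=1$; hence $\delta\le1$. *Bounded* means bounded in terms of $k$ and $M$ only. The same convention applies to all $O(\cdot)$ other than $O(\delta)$.

Let $A=A(h)$ and $\mathbf Y=\{gA:g\in G\}$. For $Y,V,W\in\mathbf Y$ with $Y\ne V,W$, put
$$d^\pi_Y(V,W)=\operatorname{diam}(\pi_Y(V)\cup\pi_Y(W)).$$
These functions are symmetric and satisfy the triangle inequality. By (C2), $d_Y^\pi(V,V)\le M$.

**Lemma 2.1.** *There is a bounded $\theta_0\ge M$ such that:*

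1. *if $d^\pi_Y(V,W)>\theta_0$, then $d^\pi_W(V,Y)\le\theta_0$;*
2. *if $x\in V$ and $y\in W$, then at most $d(x,y)$ axes $Y$ satisfy $d^\pi_Y(V,W)>\theta_0$.*

*Proof.* (1) Take $x\in V$ and $z\in\pi_W(x)$. If $\theta_0$ is large, (H2) gives a point $x'\in[x,z]$ within $O(\delta)$ of $Y$. Since $z\in\pi_W(x')$, the set $\pi_W(Y)$ comes within $O(\delta)$ of $z\in\pi_W(V)$. Thus $d_W^\pi(V,Y)\le 2M+O(\delta)$.

(2) For each such $Y$, a subsegment of $[x,y]$ of length at least $\theta_0-2M-O(\delta)$ lies within $O(\delta)$ of $Y$. By (C2), the subsegments for distinct axes overlap in length at most $M+O(\delta)$. For large $\theta_0$ their initial unit segments are therefore disjoint. ∎

These are the hypotheses of [BBFS, Theorem 4.1]. That theorem gives a bounded $\theta\ge\theta_0$ and a $G$-invariant family of functions $d_Y$ with $|d_Y-d^\pi_Y|\le\theta$. They are symmetric, satisfy the triangle inequality and $d_Y(V,V)\le\theta$, and obey the exact rule
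$$d_Y(V,W)>\theta\ \Longrightarrow\ d_W(V,Z)=d_W(Y,Z)\quad\text{for all }Z\ne W. \tag{1}$$
An assertion about $d_Y(V,W)$ always includes the assertion that $Y\neq V,W$.

By [BBFS, Lemma 2.2 and Proposition 2.3], the set $\{Y:d_Y(V,W)>2\theta\}$ is totally ordered by
$$Y<Y'\iff d_Y(V,Y')>\theta. \tag{2}$$
Exchanging $V$ and $W$ reverses this order, and $Y<Y'$ implies $d_Y(V,Y')=d_Y(V,W)$. Note that condition (2) does not involve $W$.

A *letter* is a pair $(Y,\lambda)\in\mathbf Y\times\mathbb R$, and $\lambda$ is its *label*. The group $G$ acts on letters through the first coordinate. Let $P(V,W)$ be the sequence of letters
$$(Y,d_Y(V,W))\quad\text{with}\quad d_Y(V,W)>4\theta,$$
listed in the order (2). This construction is equivariant, $P(V,V)$ is empty, and $P(W,V)$ is the reverse $\overline{P(V,W)}$. Lemma 2.1 gives
$$|P(gA,g'A)|\le d(go,g'o). \tag{3}$$

**Lemma 2.2 (splitting).** *If $d_Y(V,W)>2\theta$, then $P(V,W)=P(V,Y)\,y\,P(Y,W)$. Here $y$ is the letter $(Y,d_Y(V,W))$ if $d_Y(V,W)>4\theta$, and is empty otherwise.*

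*Proof.* If $Y'<Y$, then $d_{Y'}(V,Y)=d_{Y'}(V,W)$. Conversely, suppose $d_{Y'}(V,Y)>4\theta$. By (1), $d_Y(Y',W)=d_Y(V,W)>\theta$. By (1) again, $d_{Y'}(V,W)=d_{Y'}(V,Y)$, and $Y'<Y$ by (2). So the letters preceding $Y$ are exactly those of $P(V,Y)$, and by (2) they come in the same order. The letters following $Y$ are treated symmetrically. ∎

A *chain* is a sequence $V_0,\dots,V_t$ in $\mathbf Y$ with $d_{V_j}(V_{j-1},V_{j+1})>\theta$ for $0<j<t$. In a chain,
$$d_{V_j}(V_i,V_{i'})=d_{V_j}(V_{j-1},V_{j+1})\qquad(i<j<i'). \tag{4}$$
Indeed, (1) and induction on $j-i$ give $V_i\ne V_j$ and $d_{V_j}(V_i,\cdot)=d_{V_j}(V_{j-1},\cdot)$. The same argument applies from the other end.

## 3. Polygons

The first lemma is a labelled form of [BBFS, Lemma 3.6].

**Lemma 3.1.** *For all $V,W,Z\in\mathbf Y$ there are decompositions*
$$P(V,W)=\alpha\rho_1\bar\beta,\qquad P(W,Z)=\beta\rho_2\bar\gamma,\qquad P(Z,V)=\gamma\rho_3\bar\alpha,\qquad |\rho_i|\le4 .$$

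*Proof.* Let $\alpha_0$ be the longest common prefix of $P(V,W)$ and $P(V,Z)$. Define $\beta_0$ at $W$ and $\gamma_0$ at $Z$ in the same way. Put $t=|P(V,W)|$.

Let $Y$ be the axis of the $j$th letter of $P(V,W)$. Then $Y=Z$, or $d_Y(V,Z)>2\theta$, or $d_Y(Z,W)>2\theta$. By Lemma 2.2, either $|\alpha_0|\ge j-1$ or $|\beta_0|\ge t-j$. This holds for every $j$, so $|\alpha_0|+|\beta_0|\ge t-2$.

If two letters lay in both $\alpha_0$ and $\beta_0$, they would occur in opposite orders in $P(Z,V)$ and $P(Z,W)$, contradicting (2). So $|\alpha_0|+|\beta_0|\le t+1$.

The same bounds hold for the other two sides. Now delete the last letter from each of $\alpha_0,\beta_0,\gamma_0$ that is nonempty. ∎

A *polygon* is a sequence $V_0,\dots,V_t=V_0$ in $\mathbf Y$. Its *sides* are the sequences $P(V_{i-1},V_i)$, written consecutively around a circle. A *pairing* is a non-crossing partial matching of the positions on this circle in which partners carry the same letter. Partners lie in different sides, because no side repeats a letter. An interval of a side is *matched* if the pairing maps it, reversing order, onto an interval of one other side.

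**Lemma 3.2.** *Every polygon with $t$ sides has a pairing with the following property. In any family of disjoint nonempty intervals of sides, all but at most $40t$ are matched.*

*Proof.* We first find a pairing with at most $12t$ unpaired positions, by induction on $t$. For $t=1$ there are no positions. By Lemma 3.1, inserting a vertex $W$ between $V$ and $Z$ replaces $\alpha\bar\rho_3\bar\gamma$ by $\alpha\rho_1\bar\beta\beta\rho_2\bar\gamma$. Discard the pairs meeting $\bar\rho_3$, and pair $\bar\beta$ with $\beta$. This creates no crossing and at most $12$ new unpaired positions.

Join two sides by an edge if some pair connects them. The resulting simple graph is non-crossing, so it has at most $2t$ edges.

A *band* is a maximal family of pairs $(i,j),(i+1,j-1),\dots$ connecting the same two sides. It occupies one interval in each of them, and we call these intervals its *arms*. Consider two successive bands connecting the same two sides. In those sides, all positions between the two bands are unpaired, since the pairing is non-crossing. By maximality there is at least one such position. It determines the two bands, through the nearest paired positions on either side of it. Hence there are at most $2t+12t=14t$ bands.

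An interval contained in an arm is matched. Any other interval contains an unpaired position or the last position of an arm. There are at most $12t+28t$ such positions. ∎

## 4. Most blocks are recognizable

For $u\in F$ write $P(u)=P(A,\varphi(u)A)$. By (3) and (C1), $|P(u)|\le|u|$.

**Lemma 4.1.** *The group $K=\bigcap_{g\in H}\operatorname{Stab}_G(gA)$ is the largest finite subgroup of $G$ normalized by $H$. There are a bounded $\nu\ge2$ and words $g_1,\dots,g_\nu$ of bounded length such that the axes $Z_i=\varphi(g_i)A$ are distinct and $K=\bigcap_i\operatorname{Stab}_G(Z_i)$.*

*Proof.* The common stabilizer of distinct $Y,Y'\in\mathbf Y$ preserves the nonempty set $\pi_Y(Y')$, which has finite diameter. By (C3) it has order at most $2M$.

Let $K_j$ be the common stabilizer of the axes $\varphi(g)A$ with $|g|\le j$. By (C4), $|K_1|\le2M$. So $K_{j+1}=K_j$ for some $1\le j\le2M$. Since
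$$K_{j+1}=\bigcap_{|x|\le1}\varphi(x)K_j\varphi(x)^{-1},$$
this $K_j$ is normalized by $H$, and so it equals $K$. Take for the $Z_i$ the distinct axes $\varphi(g)A$ with $|g|\le j$.

Finally, any finite subgroup normalized by $H$ commutes with a nontrivial power of $ghg^{-1}$ for each $g\in H$. It therefore preserves each $gA$ and lies in $K$. ∎

**Proposition 4.2.** *For every $\eta>0$ there is $r_0=r_0(k,M,\eta)$ such that the following holds for all $r\ge r_0$. One can declare some words of $S_r$ good, and choose for each good word $u$ one hundred disjoint nonempty intervals of $P(u)$, called tags, so that:*

1. *at most $\eta|S_r|$ words are not good;*
2. *for each sequence $\sigma$ of at most $2r$ real numbers, at most $\eta|S_r|$ good words have a tag whose sequence of labels occurs as an interval of $\sigma$ or $\bar\sigma$;*
3. *if $u$ is good and $g\in G$ maps a tag of $u$ onto an interval of $P(u)$ or $\overline{P(u)}$, then $g\in K$.*

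The good words and their tags depend on $\varphi$, but $r_0$ does not.

*Proof.* **Step 1: markers.** Read the indices of $g_i$ and $Z_i$ modulo $\nu$. Let $E$ be a positive multiple of $M!$, and put
$$h_i=\varphi(g_iu_0^Eg_i^{-1}),\qquad \lambda_i(\varepsilon)=d_{Z_i}(Z_{i-1},h_i^{\varepsilon}Z_{i+1})\quad(\varepsilon=1,2).$$
The sets $\pi_{Z_i}(Z_{i\pm1})$ lie within bounded distance of $o$. By (H1), $\lambda_i(\varepsilon)=\varepsilon E\tau(h)+O(1)$, with an error bounded independently of $E$. Since $\tau(h)\ge1/M$, we can fix a bounded $E$ such that
$$4\theta<\lambda_i(1)<\lambda_i(2).$$
We also take $E$ so large that no isometry exchanging the ends of $Z_i$ preserves both $\pi_{Z_i}(Z_{i-1})$ and $h_i^\varepsilon\pi_{Z_i}(Z_{i+1})$. Then:

> **(R)** An element of $G$ that stabilizes $Z_{i-1}$, $Z_i$ and $h_i^\varepsilon Z_{i+1}$ commutes with $h_i$.

Indeed, such an element has bounded orbits and fixes both ends of $Z_i$. By (C3) there are at most $M$ elements of that kind. Conjugation by $\varphi(g_iu_0g_i^{-1})$ permutes them, and $M!$ divides $E$.

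Let $a$ be a large integer. For a string of *digits* $\varepsilon\in\{1,2\}^{3a}$, the *marker* $s(\varepsilon)$ is the reduced form of
$$\prod_{j=1}^{3a}g_ju_0^{E\varepsilon_j}g_j^{-1}.$$
Its length is at most $c_1a$, with $c_1$ bounded. Put
$$V_0=Z_0,\qquad V_j=V_j(\varepsilon)=h_1^{\varepsilon_1}\cdots h_{j-1}^{\varepsilon_{j-1}}Z_j\quad(1\le j\le3a+1).$$
Since $h_j$ preserves $Z_j$, we have $d_{V_j}(V_{j-1},V_{j+1})=\lambda_j(\varepsilon_j)$. So the $V_j$ form a chain. The axis $V_j$ depends only on the digits before $\varepsilon_j$. The axis $\varphi(s(\varepsilon))^{-1}V_j$ depends only on the digits after $\varepsilon_j$.

For fixed $W\in\mathbf Y$ and $j_0\le 3a$, the equations
$$d_{V_j}(V_{j-1},W)=\lambda_j(\varepsilon_j)\qquad(1\le j\le j_0) \tag{5}$$
have at most one solution $(\varepsilon_1,\dots,\varepsilon_{j_0})$, because they determine the digits one after another. By (4), they hold with $j_0=3a$ and $W=\varphi(s(\varepsilon))Z_{3a+1}$. Hence $\varepsilon\mapsto s(\varepsilon)$ is injective.

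Now fix $W$ and let $\varepsilon$ be uniformly distributed. We claim that each of the conditions
$$d_{V_a}(W,V_{a+1})>\theta,\qquad d_{V_{2a+1}}\big(V_{2a},\varphi(s(\varepsilon))W\big)>\theta \tag{6}$$
fails with probability at most $2^{1-a}$.

If the first fails, then either $W=V_a$, or the triangle inequality gives $d_{V_a}(V_{a-1},W)>\theta$, so that $V_0,\dots,V_a,W$ is a chain. In both cases (4) gives (5) with $j_0=a-1$. This determines $a-1$ digits. For the second condition, apply $\varphi(s(\varepsilon))^{-1}$ and read the digits from the other end.

**Step 2: finding markers in a random word.** Fix $c=c(k,M)>0$ such that $a=\lfloor c\log_2r\rfloor$ satisfies $(2k)^{c_1a}\le\sqrt r$. Fix an even integer $J\ge4/c$ and put $t=100J$. Then $2^{-Ja/2}=O(r^{-2})$.

Sort the strings $\varepsilon$ by the length, first letter and last letter of $s(\varepsilon)$. There are $O(a)$ classes. Let $\Omega$ be a largest class, and let $b\le c_1a$ be the common length of its markers. By injectivity, $b\ge1$ for large $r$.

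Cut a uniformly random $u\in S_r$ into consecutive slots of length $b$, ignoring the remainder. Given the contents of the earlier even-numbered slots, each even-numbered slot contains a prescribed word of $s(\Omega)$ with probability at least
$$\tfrac12(2k-1)^{-b}\ge\tfrac12r^{-1/2}.$$
There are at least $r/(2b)-1$ even-numbered slots. So with probability $1-o(1)$ at least $t$ slots contain words of $s(\Omega)$. Here and below, $o(1)$ refers to $r\to\infty$ and is uniform in $\varphi$.

Select the first $t$ such slots. Replacing their contents by other words of $s(\Omega)$ keeps $u$ reduced and does not change which slots are selected. Condition on the selected slots and on all letters outside them. Then
$$u=y_0\,s(\varepsilon^1)\,y_1\cdots s(\varepsilon^t)\,y_t,$$
where the $y_\mu$ are fixed and $(\varepsilon^1,\dots,\varepsilon^t)$ is uniform on $\Omega^t$.

In Steps 3 and 4 we estimate probabilities for this product with *all $3at$ digits independent and uniform*. Conditioning on $\Omega^t$ multiplies any probability by at most $O(a)^t=O((\log r)^t)$. For all digits we have $|P(u)|\le r+tc_1a\le2r$ when $r$ is large.

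**Step 3: the tags.** Put $p_\mu=\varphi(y_0s(\varepsilon^1)\cdots s(\varepsilon^{\mu-1})y_{\mu-1})$ and $V_j^\mu=p_\mu V_j(\varepsilon^\mu)$. Let $\mathcal E$ be the event that
$$A,\ \ V^1_a,\dots,V^1_{2a+1},\ \ \dots,\ \ V^t_a,\dots,V^t_{2a+1},\ \ \varphi(u)A$$
is a chain. Only the conditions at $V^\mu_a$ and $V^\mu_{2a+1}$ can fail. The term before $V_a^\mu$, translated by $p_\mu^{-1}$, does not depend on $\varepsilon^\mu$. Neither does the term after $V^\mu_{2a+1}$, translated by $(p_\mu\varphi(s(\varepsilon^\mu)))^{-1}$. So by (6), $\mathcal E$ fails with probability at most $2t\cdot2^{1-a}=O(r^{-c})$.

Order all digits as they occur in $u$. Call $\varepsilon^\mu_j$ *active* if $a<j\le2a$. On $\mathcal E$, (4) shows that each active digit contributes the letter $(V_j^\mu,\lambda_j(\varepsilon^\mu_j))$ to $P(u)$. By (2) and (4), these *active letters* occur in the order of their digits. The label of an active letter determines the value of its digit.

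By Lemma 2.2, the parts of $P(u)$ before and after this letter are $P(A,V_j^\mu)$ and $\varphi(u)P(\varphi(u)^{-1}V_j^\mu,A)$. This gives the following.

> **(∗)** On $\mathcal E$, the sequence of labels before a given active letter is a fixed function of the earlier digits. The sequence of labels after it is a fixed function of the later digits.

In particular, the position of the letter counted from the left is a function of the earlier digits. Its position counted from the right is a function of the later digits.

Divide the $t$ markers into $100$ groups of $J$ consecutive markers. On $\mathcal E$, define the *tag* of a group to be the shortest interval of $P(u)$ containing its $Ja$ active letters. These tags are disjoint.

**Step 4: coincidences are unlikely.** We use the following observation. Suppose that, on some event, each of $j$ specified digits equals a fixed function of the digits before it. Then the event has probability at most $2^{-j}$. The same holds with "after" in place of "before".

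Fix $\sigma$ as in part 2. Suppose that $\mathcal E$ holds and that the labels of a given tag occur in $\sigma$ or $\bar\sigma$. Then one of $O(r)$ maps $x\mapsto z\pm x$ sends the positions of the tag in $P(u)$ to positions of $\sigma$ with the same labels. Once this map is fixed, (∗) shows that each active digit of the tag is determined by the earlier digits. The probability that this happens for some tag is therefore $O(r2^{-Ja})=O(r^{-1})$.

Say that a tag *repeats* if a map $\iota(x)=z\pm x$, other than the identity, sends its positions to positions of $P(u)$ with the same labels. The function $\iota(x)-x$ is a nonzero constant or is strictly decreasing. So one of the following holds.

* We have $\iota(x)<x$ at the last $Ja/2$ active positions of the tag. Given $\iota$, (∗) shows that each of these digits is determined by the earlier digits.
* We have $\iota(x)>x$ at the first $Ja/2$ active positions of the tag. Number the positions from the right. Given the formula for $\iota$ in that numbering, each of these digits is determined by the later digits.

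In each case there are $O(r)$ possible maps. So the probability that $\mathcal E$ holds and some tag repeats is $O(r2^{-Ja/2})=O(r^{-1})$.

Call $u\in S_r$ *good* if it has $t$ selected slots, $\mathcal E$ holds, and no tag repeats. The bounds of Steps 3 and 4 remain $o(1)$ after multiplication by $O((\log r)^t)$. This proves parts 1 and 2.

**Step 5: rigidity.** Let $u$ and $g$ be as in part 3. The element $g$ preserves labels and the tag does not repeat, so $g$ fixes every letter of the tag. In particular it stabilizes $V^\mu_{a+1},\dots,V^\mu_{2a}$ for some $\mu$.

Write $\varepsilon=\varepsilon^\mu$. A conjugate $g'$ of $g$ by an element of $H$ then stabilizes the $a$ axes
$$Z_{a+1},\quad Z_{a+2},\quad h_{a+2}^{\varepsilon_{a+2}}Z_{a+3},\quad h_{a+2}^{\varepsilon_{a+2}}h_{a+3}^{\varepsilon_{a+3}}Z_{a+4},\quad\dots$$
By (R), $g'$ commutes with $h_{a+2}$. It therefore stabilizes $Z_{a+2},\ Z_{a+3},\ h_{a+3}^{\varepsilon_{a+3}}Z_{a+4},\dots$ Repeating the argument, $g'$ stabilizes $Z_{a+1},\dots,Z_{2a}$. For large $r$ we have $a\ge\nu$, so $g'\in K$ by Lemma 4.1. Since $H$ normalizes $K$, we get $g\in K$. ∎

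## 5. Proof of Theorem B

Fix $\eta=2^{-1200}$ and an integer $r\ge r_0(k,M,\eta)$ depending only on $k$ and $M$. By taking $C$ large we may assume $\ell\ge8$ and $n\ge r^2$.

Put $m=\lfloor n/r\rfloor$. Cut each $w_i$, in a fixed pattern, into $m$ *blocks* of length $r$ or $r+1$. The blocks are indexed by *sites* $b\in\{1,\dots,q\}\times\mathbb Z/m$. Let $u_b\in\mathcal A=S_r\cup S_{r+1}$ be the block at the site $b$.

### 5.1. The set $\mathcal U$

No homomorphism is involved in this subsection.

A *type* consists of a subset $\mathcal G\subset\mathcal A$ and a binary relation $\to$ on $\mathcal A$ such that, for $\rho\in\{r,r+1\}$ and every $u'\in\mathcal A$,
$$|S_\rho\setminus\mathcal G|\le\eta|S_\rho|,\qquad |\{u\in S_\rho:u\to u'\}|\le\eta|S_\rho| .$$
The number of types is bounded, because $r$ is.

A *run* is a list of at most $m$ cyclically consecutive sites of one word, in increasing or decreasing order. It may be empty. A *configuration* of size $p$ is a list $b_1,\dots,b_p$ made of two runs. A site occurs at most twice in a configuration. There are at most $(p+1)(2qm)^2$ configurations of size $p$.

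A configuration is *degenerate* for a type if one of the following holds.

* **(D1)** At least $p/20$ indices $i$ have $u_{b_i}\notin\mathcal G$.
* **(D2)** There is a non-crossing graph on the cyclically ordered set $\{1,\dots,p\}$ in which at least $p/20$ vertices $i$ have a neighbour $j$ with $b_j\ne b_i$ and $u_{b_i}\to u_{b_j}$.

Let $\mathcal U$ be the set of tuples for which no configuration of size at least $\ell$ is degenerate for any type.

**Lemma 5.1.** *The complement of $\mathcal U$ has density $O(q^2n^22^{-\ell})$.*

*Proof.* Fix a type and a configuration of size $p\ge\ell$. Given the preceding letters, a letter of a random reduced word takes any value with probability at most $1/(2k-1)$. Also $(2k-1)^{-\rho}\le 2/|S_\rho|$. So the joint law of the blocks at the distinct sites of the configuration is at most $2^p$ times the product of the uniform laws. We first estimate under this product law.

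Condition (D1) has probability at most $2^p\eta^{p/40}$.

For (D2), a non-crossing graph is contained in a triangulation of the $p$-gon. There are at most $4^p$ triangulations, each with at most $2p$ edges. So there are at most $4^p4^{2p}$ choices for the set of arrows $(i,j)$ witnessing (D2).

Fix such a choice. At least $p/40$ distinct sites are sources of arrows; keep one arrow from each. We obtain a directed graph on sites with no loops and out-degrees at most one. Such a graph is $3$-colourable. So there is a set $B$ of at least $p/120$ sources whose arrows all end outside $B$. Conditioning on the blocks outside $B$ shows that the required relations hold with probability at most $\eta^{p/120}=2^{-10p}$.

Under the true law, the configuration is therefore degenerate with probability at most
$$2^p\big(2^p2^{-30p}+2^{6p}2^{-10p}\big)\le2\cdot8^{-p}.$$
Now sum over types, configurations and $p\ge\ell$. ∎

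### 5.2. Consequences for an arbitrary homomorphism

Fix a tuple in $\mathcal U$. Let $\varphi$ be any $M$-controlled homomorphism, rescaled so that $L=1$, and use the notation of Sections 2–4.

Apply Proposition 4.2 to the lengths $r$ and $r+1$, and let $\mathcal G$ be the set of good words. Write $u\to u'$ if $u$ is good and the labels of one of its tags occur as an interval among the labels of $P(u')$ or $\overline{P(u')}$. Since $|P(u')|\le r+1\le2r$, this defines a type.

For $0\le j\le m$, let $\gamma_i(j)\in H$ be the image of the product of the first $j$ blocks of $w_i$. Extend this to all $j\in\mathbb Z$ by $\gamma_i(j+m)=v_i\gamma_i(j)$.

**Lemma 5.2.**

1. *If $\ell\le|j-j'|\le m$, then $d(\gamma_i(j)o,\gamma_i(j')o)>|j-j'|/10$.*
2. *Let $|j-j'|\le m$, $|t-t'|\le m$ and $p=|j-j'|+|t-t'|\ge\ell$. Suppose $f\in G$ satisfies*
$$d(\gamma_i(j)o,f\gamma_{i'}(t)o)+d(\gamma_i(j')o,f\gamma_{i'}(t')o)\le p/10.$$
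*Then $i=i'$ and $f\in K\langle v_i\rangle$.*

*Proof.* If (1) fails, put $p=|j-j'|$ and consider the polygon with vertices $\gamma_i(j)A,\dots,\gamma_i(j')A$. For (2), consider the polygon with vertices
$$\gamma_i(j)A,\dots,\gamma_i(j')A,\quad f\gamma_{i'}(t')A,\dots,f\gamma_{i'}(t)A .$$
In both cases there are $p$ *block sides*, each a translate of some $P(u_b)$ or of its reverse. Their sites form a configuration of size $p\geq\ell$, which is not degenerate. There are at most two other sides. By (3), together they have at most $p/10$ letters.

Take the pairing of Lemma 3.2. Since (D1) fails, more than $19p/20$ block sides are good, and each of these carries $100$ disjoint tags. At most $40(p+2)\le50p$ tags are not matched. So at most $p/2$ good sides have no matched tag. At most $p/10$ good sides have a tag matched into a side that is not a block side.

Hence at least $7p/20$ block sides have a tag matched into another block side. Each such match gives a relation $u_b\to u_{b'}$, and the matches form a non-crossing graph. Since (D2) fails, one of them has $b=b'$.

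In case (1) all sites are distinct, so this is a contradiction.

In case (2) the two sides belong to different runs, and $i=i'$. Up to reversal they are $\gamma_i(z)P(u_b)$ and $f\gamma_i(z')P(u_b)$, with $z\equiv z'\pmod m$. So $\gamma_i(z)^{-1}f\gamma_i(z')$ or its inverse maps a tag of $u_b$ onto an interval of $P(u_b)$ or of its reverse. By Proposition 4.2(3), this element lies in $K$. Therefore
$$f\in\gamma_i(z)K\gamma_i(z')^{-1}=Kv_i^{(z-z')/m}.\qquad\blacksquare$$

### 5.3. End of the proof

Consecutive points $\gamma_i(j)o$ are at most $2r$ apart. Join them by geodesics to get a $2r$-Lipschitz path $c_i:\mathbb R\to X$ with $c_i(j)=\gamma_i(j)o$.

The space $(X,d/\ell)$ is $1$-hyperbolic, and $x\mapsto c_i(\ell x)$ is a $2r$-Lipschitz path in it. For $|x-x'|\le m/\ell-1$, Lemma 5.2(1) gives
$$\frac1\ell\, d\big(c_i(\ell x),c_i(\ell x')\big)\ge\frac{|x-x'|}{10}-(4r+1).$$
If $C$ is large, then $m/\ell$ is large enough for (H3) to apply. The rescaled path is then a quasi-geodesic with bounded constants. So there is a bounded $R\ge1$ with
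$$d(\gamma_i(j)o,\gamma_i(j')o)\ge|j-j'|/R-R\ell\qquad(j,j'\in\mathbb Z). \tag{7}$$
This gives $\tau(v_i)\ge m/R\ge n/(2rR)$, which is the first assertion.

The endpoints of $c_i$ are $v_i^\pm$. By (H1) and (H3) we may enlarge $R$, keeping it bounded, so that every geodesic between two points of $A(v_i)^{+100\delta}$ lies within $R\ell$ of $\{\gamma_i(j)o:j\in\mathbb Z\}$.

Put $\Lambda=(80r+2)R\ell$, and suppose $\Delta(v_i,fv_{i'}f^{-1})>\Lambda$. Then some geodesic $[y,y']$ of length $\Lambda$ lies within $R\ell$ of both $\{\gamma_i(j)o\}_j$ and $\{f\gamma_{i'}(t)o\}_t$. Choose $\gamma_i(j)o$ and $f\gamma_{i'}(t)o$ within $R\ell$ of $y$. Choose $\gamma_i(j')o$ and $f\gamma_{i'}(t')o$ within $R\ell$ of $y'$. Then
$$p=|j-j'|+|t-t'|\ge\frac{\Lambda-2R\ell}{2r}=40R\ell .$$
The sum of the two distances in Lemma 5.2(2) is at most $4R\ell\le p/10$. By (7), both $|j-j'|$ and $|t-t'|$ are at most $R(\Lambda+3R\ell)$, which is at most $m$ when $C$ is large.

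Lemma 5.2(2) now gives $i=i'$ and $f\in K\langle v_i\rangle$. Undoing the rescaling and using Lemma 5.1 completes the proof of Theorem B. ∎

## 6. Proof of Proposition C

For a finite set $\Sigma$ of isometries put $\|\Sigma\|=\inf_x\max_{g\in\Sigma}d(x,gx)$. Breuillard and Fujiwara [BF, Theorem 1.4] prove that there is an absolute constant $\kappa_0$ such that
$$\max\{\tau(g):g\in\Sigma\cup\Sigma^2\}\ge\|\Sigma\|-\kappa_0\delta. \tag{8}$$
As in [KS], we use this inequality to choose $h$.

**Lemma 6.1.** *Suppose $\tau(\varphi(u))\ge\delta$ for some $u$ with $|u|\le D$. Then there are $L,h,o$ satisfying (C1), with $\tau(h)\ge\delta$ and with $M$ depending only on $D$.*

*Proof.* We may assume $D\ge2$. Put $T=\delta+\|\{\varphi(x_1),\dots,\varphi(x_k)\}\|$, and choose a point $x$ moved by at most $T$ by each $\varphi(x_i)$. By (8) and the hypothesis, some word of length at most $D$ has an image $g$ with $\tau(g)\ge\delta$ and $\tau(g)\ge T/(\kappa_0+2)$.

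Let $h=g^j$ for a large absolute constant $j$. By (H1) and (H2),
$$2d(x,A(h))\le d(x,hx)\le jDT.$$
Take $o\in\pi_{A(h)}(x)$ and $L=(jD+3)T$. ∎

Condition (C4) is automatic for non-elementary $\varphi$. Since $\tau(h)\le|u_0|L$, condition (C2) follows, after enlarging $M$, from any uniform bound on the projections that is linear in $\tau(h)$.

Suppose $\pi_{A(h)}(gA(h))$ has diameter greater than $\Lambda$. By (H1) and (H2), a geodesic segment $I$ of length $\Lambda-O(\delta)$ lies within $O(\delta)$ of both axes. Let $h'=gh^{\pm1}g^{-1}$, with the sign chosen so that $h$ and $h'$ translate along $I$ in the same direction.

**(a)** In an acylindrical action, translation lengths of loxodromic elements have a positive lower bound depending only on the hyperbolicity and acylindricity constants [Bo, Lemma 2.2]. So Lemma 6.1 applies to a uniformly bounded power of the given word. The elements counted in (C3) move every point of $A(h)$ by $O(\delta)$, so acylindricity gives (C3).

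By (H1) there is an absolute $c$ such that, for every $i\geq 0$, the element $h^{-i}h'^i$ moves by at most $c\delta$ each point of $I$ at distance at least $i\tau(h)$ from its forward end. Let $R,B$ be the acylindricity constants for $c\delta$. If $|I|\ge R+B\tau(h)$, then two of the elements $h^{-i}h'^i$ with $0\le i\le B$ coincide. So $h$ and $h'$ have a common nontrivial power, and $gA(h)=A(h)$. This proves (C2).

**(b)** The action is acylindrical. Let $\Sigma_j$ be the image under $\varphi$ of the ball of radius $j$ in $F$. It has more than $j$ elements, since $\varphi(F)$ is infinite. The number of elements of $G$ moving a given point by at most $(\kappa_0+1)\delta$ is uniformly bounded. So $\|\Sigma_j\|\ge(\kappa_0+1)\delta$ for some $j$ independent of $\varphi$. By (8), case (a) applies with $D=2j$.

**(c)** Let $x,y$ be far apart. An element moving both by at most $\epsilon$ shifts a central segment of length $R$ along $[x,y]$ by an integer of absolute value at most $\epsilon$. There are at most $(2\epsilon+1)B$ such elements, so the action is acylindrical. By Serre's lemma, which is (8) with $\delta\to0$, case (a) applies with $D=2$.

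**(d)** The curve graph is hyperbolic and its loxodromic mapping classes are the pseudo-Anosov ones [MM]. The action is acylindrical [Bo]. By Mangahas [Ma], a finitely generated subgroup containing a pseudo-Anosov element contains one whose length in any given generating set is bounded in terms of the surface. So case (a) applies.

**(e)** By the Margulis lemma [BGS] there is $\mu=\mu(\dim X,b)>0$ such that, for each $x$, the elements moving $x$ by less than $\mu$ generate a virtually nilpotent group $G_x$. The group $\varphi(F)$ contains a nonabelian free group, so $\varphi(F)\cap G_x$ has infinite index in it. Hence $\Sigma_j$ meets more than $j$ left cosets of $G_x$, and $\Sigma_jx$ contains more than $j$ points at mutual distance at least $\mu$.

By volume comparison, $\|\Sigma_j\|\ge(\kappa_0+1)\delta$ for some $j=j(\dim X,b)$. So (8) and Lemma 6.1 give (C1). Condition (C3) holds because $G$ is discrete and torsion-free.

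For (C2), suppose $|I|$ exceeds $2\tau(h)$ by a large constant depending on $\mu$. Since $X$ is CAT($-1$), the invariant geodesics $\alpha,\alpha'$ of $h,h'$ can be parametrized by arclength, in the direction of translation, so that
$$d(\alpha(t),\alpha'(t))\le\mu/4\qquad(0\le t\le2\tau(h)).$$
Then $z=h^{-1}h'$ moves $\alpha(0)$ and $\alpha(\tau(h))$ by at most $\mu/2$. So $z$ and $hzh^{-1}$ both lie in $G_{\alpha(\tau(h))}$.

In a torsion-free discrete group, the nontrivial elements of a virtually nilpotent subgroup all have the same one or two fixed points at infinity. If $z\ne1$, then $h$ preserves this finite set, so it is contained in $\{h^\pm\}$. Whether or not $z=1$, it follows that $h'=hz$ fixes an endpoint of $h$. By discreteness $h$ and $h'$ share both endpoints, so $gA(h)=A(h)$. ∎

## 7. Proofs of Theorem A and Corollary D

*Proof of Theorem A.* (1) Take $\delta\ge1$, take $M$ from Proposition C(b), and let $C_0\ge1$ be the constant of Theorem B. Apply that theorem with $q=1$ and $\ell=\lfloor n/(2C_0^2N)\rfloor$.

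If $n\ge CN\log(2N)$ with $C$ large, then $n/N$ exceeds a large multiple of $\log n$. So $C_0\le\ell\le n/C_0$ and $C_0n^22^{-\ell}\le2^{-n/(CN)}$. For $w\in\mathcal U$ and $v=\varphi(w)$ we obtain $\tau(v)\ge nL/C_0>N$. For $f\notin K(\varphi)\langle v\rangle$ we obtain
$$\Delta(v,fvf^{-1})\le C_0\ell L\le\frac{nL}{2C_0N}<\frac{\tau(v)}N .$$
The same argument applies to every class in Proposition C.

(2) In a torsion-free hyperbolic group, a noncommuting pair generates a non-elementary subgroup, and $K(\varphi)=1$.

(3) Let $v=w(a,b)$ and $T=\tau(v)>N$. Since $T\le|w|\max(|a|,|b|)$, it suffices to bound $T$ from below, and we may assume $N\ge2$. Let $\beta$ be the valence of the Cayley graph, and put $t=\lfloor\log_\beta(T/2)\rfloor$.

Let $(z_i)_{i\in\mathbb Z}$ be the vertices of a geodesic from $v^-$ to $v^+$. There are more than $\beta^t$ integers in $[0,T/2]$. So for two of them, $i<j$, the geodesic reads the same word of length $t$ after $z_i$ and after $z_j$.

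The element $f=z_jz_i^{-1}$ is nontrivial and has $\tau(f)\le T/2$, so $f\notin\langle v\rangle$. The geodesic and its $f$-translate share a segment of length $t$. Hence $t<T/N$, which gives $T>N\lfloor\log_\beta(N/2)\rfloor$. Together with $T>N$, this proves the claim. ∎

*Proof of Corollary D.* (1) Take $q=1$ and $\ell=\lfloor n/C\rfloor$ in Theorem B. An element $f$ stabilizing $\{v^\pm\}$ has $\Delta(v,fvf^{-1})=\infty$, so it lies in $K(\varphi)\rtimes\langle v\rangle$. Conversely, $K(\varphi)$ commutes with a nontrivial power of $v$, so it stabilizes $\{v^\pm\}$. Any root of $v$ lies in this stabilizer, which maps onto $\mathbb Z$ with $v\mapsto1$. So $v$ is not a proper power.

(2) Such a surjection would give a non-elementary homomorphism killing $w$. This contradicts (1), by Proposition C(c) applied to Bass–Serre trees and Proposition C(e) applied to $\mathbb H^3$.

(3) Take $\ell=\lceil4\log_2n\rceil$ and apply Proposition C(c) to Cayley trees. A piece of length $t$ gives an overlap of length $t$ between the axes of $v_i$ and $fv_jf^{-1}$, where $i\ne j$ or $f\notin\langle v_i\rangle$. The cyclic reduction of $v_i$ has length $\tau(v_i)$. Theorem B therefore bounds the relative length of pieces by $O(\log n/n)$.

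(4) The prefix of length $n$ of a random infinite reduced word is uniform in $S_n$. With $q=1$ and $\ell=\lceil4\log_2n\rceil$, the exceptional set in Theorem B has density $O(n^{-2})$. Apply the Borel–Cantelli lemma for each of the countably many values of $M$. Almost surely, for every $M$, all sufficiently long prefixes lie in the corresponding sets $\mathcal U$. For these prefixes, $\tau(v)$ is at least a positive multiple of $n$, and the ratio of overlap to $\tau(v)$ is $O(\log n/n)$. Both conditions of $N$-small cancellation follow once $n\ge CN\log(2N)$ with $C$ large. ∎

## References

[BGS] W. Ballmann, M. Gromov, V. Schroeder, *Manifolds of Nonpositive Curvature*, Birkhäuser, 1985.

[BBFS] M. Bestvina, K. Bromberg, K. Fujiwara, A. Sisto, *Acylindrical actions on projection complexes*, arXiv:1711.08722.

[Bo] B. Bowditch, *Tight geodesics in the curve complex*, Invent. Math. 171 (2008).

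[BF] E. Breuillard, K. Fujiwara, *On the joint spectral radius for isometries of non-positively curved spaces and uniform growth*, arXiv:1804.00748.

[CM] D. Calegari, J. Maher, *Statistics and compression of scl*, arXiv:1008.4952.

[CGN] M. Casals-Ruiz, A. Garreta, J. de la Nuez González, *On the positive theory of groups acting on trees*, arXiv:1910.09000.

[CDP] M. Coornaert, T. Delzant, A. Papadopoulos, *Géométrie et théorie des groupes*, Lecture Notes in Math. 1441, Springer, 1990.

[Go] S. Gouëzel, *Exponential bounds for random walks on hyperbolic spaces without moment conditions*, Tunisian J. Math. 4 (2022).

[Ka] I. Kapovich, *Small cancellation stability and isomorphism rigidity for generic finitely presented groups*, arXiv:2608.17238.

[KS] O. Kharlampovich, R. Sklinos, *Uniform small cancellation in torsion-free hyperbolic groups*, arXiv:2610.11100.

[MS] J. Maher, A. Sisto, *Random subgroups of acylindrically hyperbolic groups and hyperbolic embeddings*, arXiv:1701.00253.

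[MT] J. Maher, G. Tiozzo, *Random walks, WPD actions, and the Cremona group*, arXiv:1807.10230.

[Ma] J. Mangahas, *A recipe for short-word pseudo-Anosovs*, Amer. J. Math. 135 (2013).

[MM] H. Masur, Y. Minsky, *Geometry of the complex of curves I: Hyperbolicity*, Invent. Math. 138 (1999).
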